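# The Lin–Ni problem for the critical Lane–Emden system with Neumann boundary conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study positive solutions of
$$-\Delta u+\mu u=v^p,\quad -\Delta v+\mu v=u^q\ \text{ in }\Omega,\qquad \partial_\nu u=\partial_\nu v=0\ \text{ on }\partial\Omega,$$
where $\Omega\subset\mathbb R^n$, $n\ge3$, and $\frac1{p+1}+\frac1{q+1}=\frac{n-2}n$. We prove that the Lin–Ni conjecture (only constant solutions for small $\mu$) holds in every smooth bounded domain if and only if $\min\{p,q\}<\frac3{n-2}$. Below this threshold we need no convexity, symmetry or energy bound. At and above it, one fixed domain carries infinitely many solutions for every $\mu>0$. Both statements come from comparing the curvature term of a boundary bubble with the contribution of its slowly decaying tail.

## 1. Introduction and main results

This paper deals with the Neumann problem
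$$
\begin{cases}
-\Delta u+\mu u=v^p,\quad -\Delta v+\mu v=u^q,\quad u,v>0&\text{in }\overline\Omega,\\
\partial_\nu u=\partial_\nu v=0&\text{on }\partial\Omega,
\end{cases}\tag{1.1}
$$
for $u,v\in C^2(\overline\Omega)$. Here $\Omega\subset\mathbb R^n$ is a smooth bounded domain, $n\ge3$, $\mu>0$, and
$$\frac1{p+1}+\frac1{q+1}=\frac{n-2}{n},\qquad p\le q.\tag{1.2}$$
In particular $\frac2{n-2}<p\le\frac{n+2}{n-2}$ and $pq>1$. We set
$$\alpha=\frac n{q+1},\qquad \beta=\frac n{p+1},\qquad\text{so that}\qquad \alpha+\beta=n-2,\quad \beta p=\alpha+2,\quad \alpha q=\beta+2 .$$
The only constant solution is $(\mu^{\alpha/2},\mu^{\beta/2})$. We say that $\Omega$ has the *Lin–Ni property* if (1.1) has no other solution for all small $\mu$.

When $p=q$, solutions satisfy $u=v$, and (1.1) becomes $-\Delta u+\mu u=u^{(n+2)/(n-2)}$. Lin, Ni and Takagi [LNT] proved uniqueness for small $\mu$ in the subcritical case, and Lin and Ni [LN] conjectured that it persists at the critical exponent. This is true in convex domains of $\mathbb R^3$ [Z, WX]. Under an energy bound, it is also true in strictly mean convex domains for $n=3$ and $n\ge7$ [DRW]. Counterexamples were given in [AY, RW, WXY, WWY2], and Wang, Wei and Yan [WWY1] found them in every dimension $n\geq 3$.

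Less is known for $p\neq q$. With $\mu=0$, sign-changing solutions were obtained on part of the critical hyperbola in [PST2]. Guo and Peng [GP], building on [PST1], constructed such solutions slightly above the hyperbola in a ball. For (1.1), the closest work is that of Guo, Wu and Yuan [GWY], who adapted the reduction of [WWY1] and found infinitely many solutions in certain symmetric domains, for a restricted range of $n$ and $p$. We are not aware of any result that establishes the Lin–Ni property when $p\ne q$.

Our starting point is the energy expansion of [GP]. The limit system
$$-\Delta U=V^p,\qquad -\Delta V=U^q\qquad\text{in }\mathbb R^n\tag{1.3}$$
has a radial ground state with $V\sim|x|^{2-n}$. If $p<\frac n{n-2}$, the other component decays more slowly:
$$U\sim|x|^{-\kappa},\qquad \kappa:=(n-2)p-2 .$$
A boundary bubble of scale $\delta$ then feels the curvature at order $\delta$, and the rest of the solution at order $\delta^\kappa$. Guo and Peng work with $\kappa>1$, so that the curvature prevails and can balance a supercritical perturbation. We show that the same comparison decides the Lin–Ni problem. Accordingly, we distinguish two cases.

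**(P)** The pair $(p,q)$ satisfies (1.2), and either (i) $p<\frac3{n-2}$, or (ii) $p\ge\frac3{n-2}$.

**Theorem 1.1.** *Assume* (P)(i). *For every smooth bounded domain $\Omega\subset\mathbb R^n$ there is $\mu_0>0$ such that, for $0<\mu<\mu_0$, the only solution of (1.1) is the constant one.*

In the next statement, $S=\int_{\mathbb R^n}U^{q+1}=\int_{\mathbb R^n}V^{p+1}$.

**Theorem 1.2.** *There is a smooth bounded domain $\Omega_*\subset\mathbb R^n$ with the following property. Assume* (P)(ii) *and let $\mu>0$. For every large integer $m$, problem (1.1) in $\Omega_*$ has a nonconstant solution with*
$$\frac{mS}2<\int_{\Omega_*}u^{q+1}\le\frac{mS}2+Cm^{-\frac1{2n}},$$
*where $C$ does not depend on $m$.*

Hence **every smooth bounded domain has the Lin–Ni property if and only if $p<\frac3{n-2}$.**

**Remark 1.3.** Case (i) is nonempty in every dimension, and never contains $p=q$. It is $2<p<3$ for $n=3$ and $1<p<\frac32$ for $n=4$. Case (ii) contains the endpoint $p=\frac3{n-2}$, the logarithmic case $p=\frac n{n-2}$, and exponents $p<1$ when $n\ge6$. In case (ii) we do not characterize the domains having the Lin–Ni property.

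**Remark 1.4.** The proof of Theorem 1.1 follows Schoen's scheme of a neck analysis combined with a Pohozaev identity (see [LZ], and [KM] for the Dirichlet Lane–Emden system). The proof of Theorem 1.2 uses no Lyapunov–Schmidt reduction and no nondegeneracy. It is a minimax argument in the spirit of Coron [C], in which the curvature enters through an isoperimetric inequality. Both proofs use the classification theorem of the recent preprint [GHPY], stated as Lemma 2.2.

Section 2 collects facts about the bubbles and the Green function. Theorem 1.1 is proved in Section 3 and Theorem 1.2 in Section 4. The isoperimetric inequality and two auxiliary analytic results are in the appendices.

## 2. Bubbles and the Green function

Throughout, $r=\frac{q+1}q$ and $s=\frac{p+1}p$, so that $\frac1r+\frac1s=1+\frac2n$. We denote the fundamental solution of $-\Delta$ by $N$.

### 2.1. Properties of the bubbles

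We scale the ground state so that $U(0)^{1/\alpha}+V(0)^{1/\beta}=1$, and set
$$U_{\xi,\delta}(x)=\delta^{-\alpha}U\Big(\frac{x-\xi}\delta\Big),\qquad V_{\xi,\delta}(x)=\delta^{-\beta}V\Big(\frac{x-\xi}\delta\Big).$$

**Lemma 2.1** ([L, HV]). *The functions $U,V$ are positive and radially decreasing, and the sharp inequality*
$$\|N*f\|_{L^{p+1}(\mathbb R^n)}\le S^{-2/n}\|f\|_{L^r(\mathbb R^n)}\tag{2.1}$$
*holds. There are $a,b>0$ such that, as $|x|\to\infty$, $V\sim b|x|^{2-n}$ and*
$$U\sim\begin{cases}a|x|^{2-n},&p>\frac n{n-2},\\ a|x|^{2-n}\log|x|,&p=\frac n{n-2},\\ a|x|^{-\kappa},&p<\frac n{n-2}.\end{cases}$$
*In the last case $b^p=a\kappa(n-2-\kappa)$.*

**Lemma 2.2** ([GHPY]). *Under (1.2), every positive classical solution of (1.3) is of the form $(U_{\xi,\delta},V_{\xi,\delta})$.*

From (1.2) we have
$$\kappa=\alpha(p+1),\qquad \kappa q=n+2p+2,\qquad n-\kappa q=\alpha(1-pq).\tag{2.2}$$
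In all cases, therefore, $U^q\le C(1+|x|)^{-n-1}$. Moreover $V=N*U^q$, $U=N*V^p$ and $|x||\nabla V|\le CV$. We write $\mathcal M=\int_{\mathbb R^n}U^q$, so that $b|x|^{2-n}=\mathcal MN$.

### 2.2. The Green function

Let $G=G_\mu$ be the Neumann Green function of $-\Delta+\mu$ in $\Omega$. We use the same letter for the corresponding operator. The Gaussian bounds for the Neumann heat kernel give
$$C_\mu^{-1}|x-y|^{2-n}\le G(x,y)\le C_\mu|x-y|^{2-n},\qquad G_\mu\ge\frac{c(\Omega)}\mu\quad\text{if }\mu\le1.\tag{2.3}$$
Thus $G:L^r\to L^{p+1}$ and its adjoint $G:L^s\to L^{q+1}$ are bounded. We denote their common norm by $\|G\|$.

## 3. Uniqueness below the threshold

In this section (P)(i) holds, so $0<\kappa<1\le n-2$ and $p<\frac n{n-2}$. Suppose that Theorem 1.1 fails. Then there are nonconstant solutions $(u_k,v_k)$ with $\mu_k\to0$. We pass to subsequences freely and often omit the index $k$.

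### 3.1. Bounded sequences

**Lemma 3.1.** *We have $\|u_k\|_\infty+\|v_k\|_\infty\to\infty$.*

*Proof.* Otherwise a subsequence converges uniformly to a nonnegative solution of the Neumann problem with $\mu=0$. Integration shows that this limit is zero. So $M_u:=\max u\to0$ and $M_v:=\max v\to0$.

Poincaré's inequality and elliptic estimates give $\operatorname{osc}(G_\mu h)\le C\operatorname{osc}h$, uniformly in $\mu\le1$. Hence $M_u\le\min u+CM_v^p$. Since $\int u^q=\mu\int v$, we also have $(\min u)^q\le\mu M_v$. Therefore
$$M_u^q\le C(\mu M_v+M_v^{pq})=o(M_v),$$
and in the same way $M_v^p=o(M_u)$.

It follows that $\operatorname{osc}u=o(M_u)$ and $\operatorname{osc}v=o(M_v)$. The mean value theorem now gives
$$\operatorname{osc}u\le CM_v^{p-1}\operatorname{osc}v,\qquad \operatorname{osc}v\le CM_u^{q-1}\operatorname{osc}u .$$
As $M_v^{p-1}M_u^{q-1}=(M_v^p/M_u)(M_u^q/M_v)\to0$, both functions are constant for large $k$, a contradiction. ∎

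### 3.2. The highest bubble and its neck

Let
$$\delta^{-1}=\max_{\overline\Omega}\big(u^{1/\alpha}+v^{1/\beta}\big)\to\infty,$$
and let $x_k$ be a maximum point. If $x_k$ tends to $\partial\Omega$, we use Fermi coordinates and extend $u,v$ by even reflection, as in [DRW, Section 3]. The reflected metric is Lipschitz. In all cases, after an affine change of variables, $x_k=0$ and
$$-\operatorname{div}(A\nabla u)+\mu Bu=Bv^p,\qquad -\operatorname{div}(A\nabla v)+\mu Bv=Bu^q$$
in a fixed ball $B_{2r_0}$. Here $u,v\in W^{2,t}$ for all $t<\infty$. The symmetric matrix $A$ and the positive function $B$ are Lipschitz uniformly in $k$, with $A(0)=I$ and $B(0)=1$.

Put $\tilde u(x)=\delta^\alpha u(\delta x)$ and $\tilde v(x)=\delta^\beta v(\delta x)$. Then
$$\tilde u^{1/\alpha}+\tilde v^{1/\beta}\le1,\quad\text{with equality at }0.\tag{3.1}$$
These functions converge in $C^1_{loc}$ to a nonzero nonnegative solution of (1.3), which is positive by the maximum principle. By Lemma 2.2 and (3.1), the limit is $(U,V)$.

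Let $R=R_k$ be the largest number not exceeding $r_0/\delta$ such that
$$\tilde u\le2U\quad\text{and}\quad\tilde v\le2V\qquad\text{in }B_R.\tag{3.2}$$
Then $R\to\infty$. Set $\rho=\delta R$.

Since $\int_\Omega u^q\ge c\delta^\alpha$, the last bound in (2.3) gives $\tilde v\ge c\delta^{n-2}/\mu$ everywhere. Comparing with (3.2) on $\partial B_R$, we obtain
$$\rho^{n-2}\le C\mu\to0.\tag{3.3}$$
In particular $R<r_0/\delta$, and so
$$\tilde u=2U\ \text{ or }\ \tilde v=2V\quad\text{at some point of }\partial B_R.\tag{3.4}$$

We now look at the end of the neck. Define
$$\hat u(x)=R^\kappa\tilde u(Rx),\qquad \hat v(x)=R^{n-2}\tilde v(Rx),\qquad \hat f(x)=R^n\tilde u^q(Rx)=R^{n-\kappa q}\hat u^q(x).$$
With $\hat B=B(\rho x)$ and $\hat L=-\operatorname{div}(A(\rho x)\nabla\,\cdot)+\mu\rho^2\hat B$, we have
$$\hat L\hat u=\hat B\hat v^p,\qquad \hat L\hat v=\hat B\hat f\tag{3.5}$$
on balls that exhaust $\mathbb R^n$. Let $U_\infty=a|x|^{-\kappa}$ and $V_\infty=b|x|^{2-n}$. By Lemma 2.1, $U_\infty=N*V_\infty^p$.

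**Lemma 3.2.** *Along a subsequence, $\hat u\to U_\infty+w$ and $\hat v\to V_\infty+h$ in $L^1_{loc}(\mathbb R^n)$ and in $C^1_{loc}(B_1\setminus\{0\})$. The functions $w,h$ are nonnegative and superharmonic in $\mathbb R^n$, $h$ is harmonic in $B_1$, and*
$$-\Delta w=(V_\infty+h)^p-V_\infty^p.\tag{3.6}$$
*Moreover $\hat B\hat f\,dx\rightharpoonup\mathcal M\delta_0-\Delta h$ as Radon measures.*

*Proof.* The functions $\hat u,\hat v$ are positive supersolutions for $\hat L$, and they are bounded on $\partial B_{1/2}$. By the weak Harnack inequality [GT, Theorem 8.18], they are bounded in $L^t_{loc}(\mathbb R^n)$ for every $t<\frac n{n-2}$.

Testing (3.5) with cutoff functions shows that its right-hand sides are bounded in $L^1_{loc}$. Hence $\hat u,\hat v$ are bounded in $W^{1,1}_{loc}$, and they converge in $L^t_{loc}$ for $t<\frac n{n-2}$. Since $p<\frac n{n-2}$, the limits satisfy
$$-\Delta\hat u_\infty=\hat v_\infty^p,\qquad -\Delta\hat v_\infty=\lambda\ge0,$$
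where $\lambda$ is the limit of $\hat B\hat f\,dx$. By (3.2) and dominated convergence, $\lambda=\mathcal M\delta_0$ in $B_1$.

A nonnegative superharmonic function in $\mathbb R^n$ is at least the potential of its Riesz measure. Therefore $\hat v_\infty\ge V_\infty$ and $\hat u_\infty\ge N*V_\infty^p=U_\infty$. The $C^1_{loc}$ convergence follows from (3.2) and elliptic estimates. ∎

### 3.3. The Pohozaev identity

**Proposition 3.3.** *We have $w\equiv0$ and $h\equiv0$.*

*Proof.* **Step 1. The curvature term is negligible.** In this step $A$ and $B$ stand for $A(\delta x)$ and $B(\delta x)$, so that $|\nabla A|+|\nabla B|\le C\delta$. Put
$$\tilde\mu=\mu\delta^2,\qquad F=\frac{\tilde v^{p+1}}{p+1}+\frac{\tilde u^{q+1}}{q+1},$$
$$Y=(x\cdot\nabla\tilde v+\beta\tilde v)A\nabla\tilde u+(x\cdot\nabla\tilde u+\alpha\tilde u)A\nabla\tilde v-x\big(A\nabla\tilde u\cdot\nabla\tilde v-BF+\tilde\mu B\tilde u\tilde v\big).$$
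The equations and the relation $\alpha+\beta=n-2$ give
$$\operatorname{div}Y=-\big((x\cdot\nabla)A\big)\nabla\tilde u\cdot\nabla\tilde v+(x\cdot\nabla B)(F-\tilde\mu\tilde u\tilde v)-2\tilde\mu B\tilde u\tilde v .$$

By (3.2) and scaled interior estimates, in $B_{R/2}$ we have
$$|\nabla\tilde u|\le C(1+|x|)^{-\kappa-1},\qquad|\nabla\tilde v|\le C(1+|x|)^{1-n},\qquad F\le C(1+|x|)^{-n-\kappa}.$$
Thus $|\operatorname{div}Y|\le C\delta(1+|x|)^{1-n-\kappa}$ there. Because $\kappa<1$, for $0<t<\frac12$ we get
$$R^\kappa\Big|\int_{\partial B_{tR}}Y\cdot\nu\Big|\le CR^\kappa\,\delta R^{1-\kappa}=C\rho\to0.\tag{3.7}$$

We pass to the limit with Lemma 3.2. The term containing $\tilde u^{q+1}$ disappears, since $\kappa q>n$. The result is $P(t;U_\infty+w,V_\infty+h)=0$, where
$$P(t;u,v)=\int_{\partial B_t}\Big[(x\cdot\nabla v+\beta v)\partial_\nu u+(x\cdot\nabla u+\alpha u)\partial_\nu v-t\nabla u\cdot\nabla v+\frac{t\,v^{p+1}}{p+1}\Big].$$

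**Step 2. The limit $t\to0$.** For the pair $(U_\infty,V_\infty)$, the integrand equals $U_\infty V_\infty/t$ times
$$\alpha\kappa+(\kappa-\alpha)(n-2)-\kappa(n-2)+\frac{\kappa(n-2-\kappa)}{p+1}.$$
This is zero, because $\kappa=\alpha(p+1)$.

By (3.6), $|\Delta w|\le C|x|^{n-4-\kappa}$ near $0$, and $n-4-\kappa>-2$. Hence $w$ is continuous at $0$, and
$$t\sup_{\partial B_t}|\nabla w|\le C\big(\operatorname{osc}_{B_{2t}}w+t^{n-2-\kappa}\big)\to0 .$$
All terms of $P$ that contain $h$ are $O(t^{n-2-\kappa})$. Therefore
$$0=P(t;U_\infty+w,V_\infty+h)=\alpha\int_{\partial B_t}w\,\partial_\nu V_\infty+o(1)=-\alpha\mathcal M\,w(0)+o(1).$$
So $w(0)=0$. The minimum principle gives $w\equiv0$, and then (3.6) gives $h\equiv0$. ∎

### 3.4. Proof of Theorem 1.1

We show that $(\hat u,\hat v)\to(U_\infty,V_\infty)$ uniformly on $\partial B_1$. By Lemma 2.1, this contradicts (3.4).

Lemma 3.2 and Proposition 3.3 give
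$$\int_{R/8<|x|<8R}\tilde u^q=\int_{1/8<|x|<8}\hat f\to0.\tag{3.8}$$

**Step 1. There is no other bubble in this annulus.** We use the doubling argument of [PQS]. Let $Z=\tilde u^{1/\alpha}+\tilde v^{1/\beta}$, and let $d(x)$ be the distance to the complement of $\{R/8<|x|<8R\}$.

Suppose that $\max dZ\to\infty$, with the maximum attained at $y_k$. Set $\ell=1/Z(y_k)$. Then $Z\le2/\ell$ in $B_{d(y_k)/2}(y_k)$, and $d(y_k)/\ell\to\infty$. After rescaling by $\ell$ around $y_k$, the solutions converge to a positive solution of (1.3). Hence
$$\int_{B_\ell(y_k)}\tilde u^q\ge c\,\ell^\alpha .$$
Since $\ell\ge1$ by (3.1), this contradicts (3.8). So $Z\le C/R$ for $R/4\le|x|\le4R$. In particular,
$$\hat f\le CR^{n-\alpha q}=CR^\alpha\qquad\text{for }\tfrac14\le|x|\le4 .$$

**Step 2. Improvement of the bound.** Suppose that $\hat f\le CR^\theta$, with $0<\theta\le\alpha$, on a fixed annulus around $\partial B_1$. By (3.8), $\|\hat f\|_{L^n}\le CR^{\theta(1-1/n)}$ there.

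We apply the local maximum estimate to (3.5), using the $L^1_{loc}$ bounds on $\hat u$ and $\hat v$. On a smaller annulus it gives first $\hat v\le CR^{\theta(1-1/n)}$ and then $\hat u\le CR^{p\theta(1-1/n)}$. Thus $\hat f\le CR^{\theta'}$, where $\theta'=n-\kappa q+pq\theta(1-\frac1n)$. By (2.2),
$$\theta-\theta'=(pq-1)(\alpha-\theta)+\frac{pq}n\theta\ge c>0 .$$
After finitely many steps, $\hat f$ is bounded near $\partial B_1$. Then $\hat v$ and $\hat u$ are bounded in $W^{2,t}$ near $\partial B_1$ for all $t<\infty$, and they converge uniformly there. ∎

## 4. Infinitely many solutions at and above the threshold

In this section (P)(ii) holds and $\mu>0$ is fixed.

### 4.1. The domain and the variational setting

Write $x=(x',x'')\in\mathbb R^2\times\mathbb R^{n-2}$. Choose a smooth bounded domain $\omega\subset(2,7)\times\mathbb R^{n-2}$, radial in $x''$, whose part in the slab $\{|x''|<\frac12\}$ is
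$$\Big\{(\varrho,x''):\ 3+\sqrt{1-|x''|^2}<\varrho<6-\sqrt{1-|x''|^2}\Big\}.$$
Let
$$\Omega=\Omega_*=\{x:(|x'|,x'')\in\omega\}.$$
Inside the slab, $\partial\Omega$ lies on two tubes of radius $1$, and $\Omega$ is outside both. So the mean curvature of $\partial\Omega$ is negative there.

For $m\ge3$, let $\mathbb Z_m$ act by rotations of $x'$. Let $\Gamma$ be the group generated by $\mathbb Z_m$ and $x''\mapsto-x''$. Define
$$\Sigma=\{f\in L^r(\Omega):\ f\ge0,\ f\text{ is }\Gamma\text{-invariant},\ \|f\|_r=1\},$$
$$\mathcal Q(f)=\|Gf\|_{p+1},\qquad D=\Big(\frac{mS}2\Big)^{-2/n}.$$
The number $D$ is the level of $m$ half-bubbles.

### 4.2. The curvature creates a barrier

**Proposition 4.1.** *Fix $m$. For every sufficiently small $\tau>0$,*
$$D_\tau:=\sup\{\mathcal Q(f):f\in\Sigma,\ \|f\|_1=\tau\}<D .$$

*Proof.* **Step 1. Symmetrization.** Let $v=Gf$. Let $f^*$ and $v^*$ be the decreasing rearrangements, and put $F(\sigma)=\int_0^\sigma f^*\le\tau$. Set
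$$I_0(\sigma)=n\Big(\frac{m|B_1|}2\Big)^{1/n}\sigma^{1-1/n}.$$
By Lemma A.1, a $\Gamma$-invariant set of volume $\sigma\le\sigma_0$ has relative perimeter at least $I(\sigma)=I_0(\sigma)+c\sigma$. For smooth $f$ and almost every $t$,
$$\int_{\{v=t\}}|\nabla v|=\int_{\{v>t\}}(f-\mu v)\le F(|\{v>t\}|).$$
Talenti's argument [T] therefore gives
$$v^*(\sigma)-v^*(\sigma_0)\le\int_\sigma^{\sigma_0}FI^{-2}\qquad\text{for }\sigma<\sigma_0 .$$
By density this holds for all $f\in\Sigma$.

We also have $v^*(\sigma_0)\le\|v\|_1/\sigma_0=\tau/(\mu\sigma_0)$. Hence, on $(0,|\Omega|)$,
$$v^*\le\phi-\psi+C_1\tau,\qquad \phi(\sigma)=\int_\sigma^\infty\frac F{I_0^2}\,dt,\qquad \psi(\sigma)=c'\int_{\min\{\sigma,\sigma_0\}}^{\sigma_0}\frac{t^{1/n}F}{I_0^2}\,dt,\tag{4.1}$$
where $c'>0$ is small enough that $\psi\le\phi$.

Give $\mathbb R^n$ the measure $\frac m2dx$. Then $\phi$ is the rearrangement of the Newtonian potential of the radial decreasing function whose rearrangement is $f^*$. So (2.1) gives
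$$\|\phi\|_{L^{p+1}(0,\infty)}\le D\|f^*\|_r.\tag{4.2}$$

We distinguish two cases according to the value of $F(\sigma_1)$. The small number $\sigma_1$ is chosen in Step 2, independently of $f$ and $\tau$.

**Step 2. The case $F(\sigma_1)\ge\tau/2$.** For $\sigma_1\le\sigma\le\sigma_0$,
$$\phi(\sigma)\ge c\tau\sigma^{-\frac{n-2}n},\qquad\psi(\sigma)\ge c\tau\int_\sigma^{\sigma_0}t^{-2+3/n}\,dt .$$
The last integral diverges as $\sigma\to0$, since $n\ge3$. So there is $\sigma_2<\sigma_0/2$ such that, whenever $\sigma_1\le\sigma_2$, we have $\psi\ge2C_1\tau$ on $(0,\sigma_2)$.

On that interval (4.1) gives
$$(v^*)^{p+1}\le\big(\phi-\tfrac12\psi\big)^{p+1}\le\phi^{p+1}-\tfrac12\phi^p\psi .$$
On $(\sigma_2,|\Omega|)$ we have $v^*\le C\tau$. Since $\psi(\sigma)\ge c\tau\sigma^{-1+3/n}$ on $(\sigma_1,\sigma_2)$, it follows that
$$\mathcal Q(f)^{p+1}\le D^{p+1}+C\tau^{p+1}-c\,\tau^{p+1}\int_{\sigma_1}^{\sigma_2}\sigma^{-1-\frac{(n-2)p-3}n}\,d\sigma,$$
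with $C$ and $c$ independent of $\sigma_1$. The integral diverges as $\sigma_1\to0$ **exactly when $p\ge\frac3{n-2}$.** We fix $\sigma_1$ so small that $\mathcal Q(f)^{p+1}\le D^{p+1}-\tau^{p+1}$.

**Step 3. The case $F(\sigma_1)<\tau/2$.** By Hölder's inequality, $\int_{\sigma_1}^{|\Omega|}(f^*)^r\ge c\tau^r$. Let $\phi_1$ be defined as $\phi$, with $f^*\mathbf 1_{(0,\sigma_1)}$ in place of $f^*$. By (4.1) and (4.2),
$$v^*\le\phi_1+C\tau,\qquad\|\phi_1\|_{p+1}^{p+1}\le D^{p+1}(1-c\tau^r).$$
Thus
$$\mathcal Q(f)^{p+1}\le D^{p+1}(1-c\tau^r)+C\tau\int_0^{|\Omega|}\phi_1^p+C\tau^{p+1}.$$

Since $\phi_1\le C\tau\sigma^{-(n-2)/n}$, we have $\int_0^{|\Omega|}\phi_1^t\le C\tau^t$ for $0<t<\frac n{n-2}$.

- If $p\le1$, this gives $\int\phi_1^p\le C\tau^p$, and $p>\frac1q$.
- If $p>1$, take $1<t<\min\{p,\frac n{n-2}\}$ and interpolate between $L^t$ and $L^{p+1}$. This gives $\int\phi_1^p\le C\tau^{t/(p+1-t)}$, and $\frac t{p+1-t}>\frac1p\ge\frac1q$.

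As $r=1+\frac1q$, both error terms are $o(\tau^r)$. So $\mathcal Q(f)^{p+1}\le D^{p+1}-c\tau^r$ for small $\tau$. ∎

### 4.3. Expansion along a ring of bubbles

Fix $\varepsilon=\frac1{2n+2}$. In this subsection, constants do not depend on $m$ or $\delta$.

**Lemma 4.2.** *For $\xi\in\partial\Omega$ and $0<\delta<1$, each of the integrals*
$$\int_\Omega U_{\xi,\delta}^{q+1},\qquad\int_\Omega V_{\xi,\delta}^{p+1},\qquad\int_\Omega V_{\xi,\delta}^p\,G(U_{\xi,\delta}^q)$$
*equals $\frac S2+O(\delta^{1-\varepsilon})$.*

*Proof.* By Lemma 2.1, (2.2) and (P)(ii),
$$U_{\xi,\delta}^{q+1}+V_{\xi,\delta}^{p+1}\le C\delta^{1-\varepsilon}|x-\xi|^{-n-1+\varepsilon},\qquad U_{\xi,\delta}V_{\xi,\delta}\le C\delta^{1-\varepsilon}|x-\xi|^{1-n+\varepsilon}.$$
The symmetric difference of $\Omega$ and its tangent half-space at $\xi$ meets $\partial B_t(\xi)$ in a set of area at most $C\min\{t^n,t^{n-1}\}$. This proves the first two estimates.

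For the third, Green's formula gives
$$\int_\Omega V_{\xi,\delta}^{p+1}-\int_\Omega V_{\xi,\delta}^pG(U_{\xi,\delta}^q)=\mu\int_\Omega V_{\xi,\delta}\,G(V_{\xi,\delta}^p)+\int_{\partial\Omega}\partial_\nu V_{\xi,\delta}\,G(V_{\xi,\delta}^p).$$
The boundary integral is the curvature correction of [GP]. On $\partial\Omega$ we have $|(x-\xi)\cdot\nu|\le C|x-\xi|^2$, so $|\partial_\nu V_{\xi,\delta}|\le CV_{\xi,\delta}$. By (2.3), $G(V_{\xi,\delta}^p)\le CU_{\xi,\delta}$. Hence the right-hand side is $O(\delta^{1-\varepsilon})$. ∎

Let $\xi_1,\dots,\xi_m$ be equally spaced on the circle $\{|x'|=4,\ x''=0\}\subset\partial\Omega$. Put $f_i=U_{\xi_i,\delta}^q$ and $g_i=V_{\xi_i,\delta}^p$, and define
$$f=\Big(\sum_if_i^r\Big)^{1/r},\qquad g=\Big(\sum_ig_i^s\Big)^{1/s},\qquad \bar f_\delta=\frac f{\|f\|_r}\in\Sigma .$$

**Proposition 4.3.** *There are $C,c,\eta>0$ such that, if $m\delta\le\eta$, then*
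$$\mathcal Q(\bar f_\delta)\ge D\big(1-C\delta^{1-\varepsilon}+c(m\delta)^{n-2}\big).$$

*Proof.* Since $\frac1r+\frac1s\ge1$, Hölder's inequality for sums shows that
$$E(x,y):=f(x)g(y)-\sum_if_i(x)g_i(y)\ge0 .$$

Let $x\in B_\delta(\xi_j)$ and $y\in B_\delta(\xi_{j+1})$, with indices taken modulo $m$. Then $f(x)g(y)\ge f_j(x)g_{j+1}(y)\ge c\delta^{-n-2}$. On the other hand,
$$\delta^{n+2}\sum_if_i(x)g_i(y)\le CV^p\Big(\frac c{m\delta}\Big)+C\sum_{l\ge1}U^q\Big(\frac{cl}{m\delta}\Big),$$
which tends to $0$ as $m\delta\to0$. So, for small $\eta$, we have $E\ge c\delta^{-n-2}$ on these $m$ disjoint product sets. By (2.3), $G\ge cm^{n-2}$ on them as well. Hence
$$\iint GE\ge c\,m(m\delta)^{n-2}.$$

Lemma 4.2 now gives
$$\int_\Omega g\,Gf\ge\frac{mS}2\big(1-C\delta^{1-\varepsilon}+c(m\delta)^{n-2}\big),\qquad\|f\|_r\|g\|_s\le\Big(\frac{mS}2\Big)^{1+\frac2n}(1+C\delta^{1-\varepsilon}).$$
The claim follows from $\mathcal Q(\bar f_\delta)\ge\int g\,Gf/(\|f\|_r\|g\|_s)$. ∎

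### 4.4. Existence of the critical point

*Proof of Theorem 1.2.* **Step 1. The minimax level.** Let $\delta_1=m^{-1-1/n}$. Then
$$\delta_1^{1-\varepsilon}=m^{-1-\frac1{2n}},\qquad(m\delta_1)^{n-2}=m^{-1+\frac2n}.$$
For large $m$, Proposition 4.3 gives
$$\mathcal Q(\bar f_{\delta_1})>D,\qquad\mathcal Q(\bar f_\delta)\ge D\big(1-Cm^{-1-\frac1{2n}}\big)\quad\text{for }\delta\le\delta_1 .$$

Fix such an $m$, and fix $\tau<\|\bar f_{\delta_1}\|_1$ for which Proposition 4.1 holds. As $\delta\to0$, we have $\|\bar f_\delta\|_1=O(\delta^\alpha)$ and $\liminf\mathcal Q(\bar f_\delta)\ge D$. So there is $\delta_0<\delta_1$ with $\|\bar f_{\delta_0}\|_1<\tau$ and $\mathcal Q(\bar f_{\delta_0})>D_\tau$.

Define
$$d=\sup_\gamma\min_t\mathcal Q(\gamma(t)),$$
where $\gamma$ ranges over the continuous paths in $\Sigma$ from $\bar f_{\delta_0}$ to $\bar f_{\delta_1}$. Every such path meets $\{\|f\|_1=\tau\}$. Hence $d\le D_\tau$, and $d$ is smaller than the values of $\mathcal Q$ at both endpoints. Using the path $\delta\mapsto\bar f_\delta$ for the lower bound on $d$, we see that $c_m:=d^{-n/2}$ satisfies
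$$\frac{mS}2<c_m\le\frac{mS}2+Cm^{-\frac1{2n}}.\tag{4.3}$$

**Step 2. Almost solutions.** For $f\in\Sigma$, set
$$v=Gf,\qquad g=\frac{v^p}{\|v^p\|_s},\qquad u=Gg,\qquad Tf=\frac{u^q}{\|u^q\|_r}.$$
The map $T:\Sigma\to\Sigma$ is continuous, and
$$\mathcal Q(f)=\int fu\le\|u\|_{q+1}=\int g\,G(Tf)\le\mathcal Q(Tf).\tag{4.4}$$
Testing with $g$ also shows that $\mathcal Q\ge\mathcal Q(f)$ along the normalized segment from $f$ to $Tf$.

We claim that there are $f_j\in\Sigma$ with $\mathcal Q(f_j)\to d$ and $\mathcal Q(Tf_j)\to d$. If not, there is a small $\vartheta>0$ such that $|\mathcal Q(f)-d|\le\vartheta$ implies $\mathcal Q(Tf)\ge\mathcal Q(f)+\vartheta$. Take a path $\gamma$ with $\min\mathcal Q\ge d-\vartheta/2$. Join $T\gamma$ to the two endpoints by normalized segments. The resulting path has $\min\mathcal Q>d$, which is impossible.

By (4.4), $\|f_j+Tf_j\|_r\to2$. Uniform convexity gives $f_j-Tf_j\to0$ in $L^r$. Thus $f_j=(u_j/d)^q+o(1)$ in $L^r$ and $g_j=(v_j/d)^p+o(1)$ in $L^s$.

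Multiply $(u_j,g_j)$ by $\lambda_1$ and $(v_j,f_j)$ by $\lambda_2$, where $\lambda_1=(\lambda_2d)^p$ and $\lambda_2=(\lambda_1d)^q$. Since $\frac{(p+1)(q+1)}{pq-1}=\frac n2$, we obtain nonnegative $\Gamma$-invariant functions with
$$
\begin{gathered}
u_j=Gg_j,\qquad v_j=Gf_j,\qquad \|f_j-u_j^q\|_r+\|g_j-v_j^p\|_s\to0,\\
\int_\Omega u_j^{q+1}\to c_m,\qquad\int_\Omega v_j^{p+1}\to c_m .
\end{gathered}\tag{4.5}
$$

**Step 3. Conclusion.** For large $m$, (4.3) allows us to apply Lemma B.2. A subsequence then converges in $L^{q+1}\times L^{p+1}$ to a pair with $u=G(v^p)$, $v=G(u^q)$ and $\int u^{q+1}=c_m$.

By (2.3), Lemma B.1 and Schauder estimates, this pair is a positive classical solution of (1.1). The constant solution has $\int u^{q+1}=\mu^{n/2}|\Omega|$, which is less than $c_m$ for large $m$. So our solution is not constant. ∎

## Appendix A. An isoperimetric inequality

Let $c_n=n(|B_1|/2)^{1/n}$. We use the following theorem of Fall [F]. Consider a smooth bounded domain in a Riemannian $n$-manifold, with boundary mean curvature $H$ (positive for Euclidean balls). As $\sigma\to0$, the least relative perimeter of a subset of volume $\sigma$ is
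$$c_n\sigma^{1-1/n}\big(1-\gamma_n(\max H)\,\sigma^{1/n}+o(\sigma^{1/n})\big),\qquad\gamma_n>0 .$$

**Lemma A.1.** *Fix $m$. There are $c,\sigma_0>0$ such that every $\Gamma$-invariant set $E\subset\Omega_*$ with $|E|\le\sigma_0$ has relative perimeter $\operatorname{Per}(E)\ge I_0(|E|)+c|E|$.*

*Proof.* **Step 1. Sets in $\{|x''|<t\}$ with $t<\frac12$.** Remove the unit balls centered at $(3,0)$ and $(6,0)$ from a large flat $(n-1)$-torus. Take the product with $\mathbb R/\frac{2\pi}m\mathbb Z$ and use the metric $d\varrho^2+|dx''|^2+\chi^2d\theta^2$. Here $\chi>0$ is smooth and equals $\varrho$ near $[2,7]\times\{|x''|\le1\}$.

The boundary of this compact manifold has $H\le-(n-2)+\frac12<0$, if $H$ is the sum of the principal curvatures. The manifold contains $(\Omega_*\cap\{|x''|<\frac12\})/\mathbb Z_m$ isometrically. Applying Fall's theorem to $E/\mathbb Z_m$, we get
$$\operatorname{Per}(E)\ge I_0(|E|)+c_1|E|$$
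for small $|E|$, with $c_1>0$.

**Step 2. Sets in $\{|x''|>\frac18\}$.** Here $\Gamma$ acts freely, with orbits of $2m$ points. Take a finite invariant partition of unity $\{\zeta_i\}$, with each $\zeta_i$ supported in an orbit of $2m$ disjoint small balls.

Given $\epsilon>0$, if the balls are small enough, flattening the boundary gives
$$\int_{\Omega_*}|\nabla w|\ge(1-\epsilon)c_n\|w\|_{n/(n-1)}$$
for $w$ supported in one ball. We apply this to $\zeta_i\mathbf 1_E$ in each ball and sum. The result is
$$\operatorname{Per}(E)+C|E|\ge(1-\epsilon)2^{1/n}I_0(|E|).$$
So $\operatorname{Per}(E)\ge\Lambda I_0(|E|)$ for small $|E|$, with some $\Lambda>1$.

**Step 3. General sets.** Let $\sigma=|E|$ and $\sigma'=|E\cap\{|x''|>\frac14\}|$, and fix a small $\vartheta>0$. We cut $E$ along a hypersurface $\{|x''|=t\}$, apply Steps 1 and 2 to the two pieces, and use the subadditivity of $I_0$.

If $\sigma'\le\vartheta\sigma$, choose $t\in(\frac14,\frac12)$ so that the slice has area at most $4\vartheta\sigma$. Then
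$$\operatorname{Per}(E)\ge I_0(\sigma)+\big(c_1(1-\vartheta)-8\vartheta\big)\sigma .$$
If $\sigma'>\vartheta\sigma$, choose $t\in(\frac18,\frac14)$ so that the slice has area at most $8\sigma$. Then
$$\operatorname{Per}(E)\ge I_0(\sigma)+(\Lambda-1)I_0(\vartheta\sigma)-16\sigma .$$
The lemma follows on taking first $\vartheta$ and then $\sigma_0$ small. ∎

## Appendix B. Regularity and compactness

The first lemma is the regularity lifting argument of [CL]; see also [PST2].

**Lemma B.1.** *Let $K$ be $G$ on $\Omega$, or convolution with $N$ on $\mathbb R^n$. Suppose that $u\in L^{q+1}$ and $v\in L^{p+1}$ are nonnegative, with $u=K(v^p)$ and $v=K(u^q)$. Then $u$ and $v$ are bounded.*

*Proof.* Let $\theta=\min\{p,1\}$, so that $q>1/\theta$. For $w\ge0$, set
$$\mathcal Tw=K\Big(v^{p-\theta}\big[K(u^{q-1/\theta}\mathbf 1_{\{u>L\}}w^{1/\theta})\big]^\theta\Big),\qquad h=K\Big(v^{p-\theta}\big[K(u^q\mathbf 1_{\{u\le L\}})\big]^\theta\Big).$$
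The operator $\mathcal T$ is monotone, and it is subadditive by Minkowski's inequality. Moreover $u\le\mathcal Tu+h$.

Fix $t$ slightly larger than $q+1$. The Hölder and Hardy–Littlewood–Sobolev inequalities show that $h\in L^t$. They also show that, for large $L$, $\|\mathcal Tw\|\le\frac12\|w\|$ in both $L^{q+1}$ and $L^t$. Hence $u\le\sum_{j\ge0}\mathcal T^jh\in L^t$.

Each further use of the two equations multiplies $\frac1{q+1}-\frac1t$ by $pq>1$. After finitely many steps we reach $L^\infty$. ∎

**Lemma B.2.** *Let $\Omega=\Omega_*$ and $\epsilon_0=\min\{S/2,\|G\|^{-n/2}\}$. If (4.5) holds and $0<c_m-\frac{mS}2<\epsilon_0$, then $(u_j,v_j)$ has a subsequence converging in $L^{q+1}\times L^{p+1}$.*

*Proof.* Extend all functions by zero, and put $e_j=u_j^{q+1}+v_j^{p+1}$.

The scaling of the bubbles preserves the norms in (4.5) and the bound $G\le CN$. It also preserves the bounds on $\nabla u_j$ in $L^{ns/(n-s)}(\Omega)$ and on $\nabla v_j$ in $L^{nr/(n-r)}(\Omega)$. So, after any rescaling, a subsequence converges almost everywhere.

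**Step 1. Small local energy gives compactness.** Suppose that, after a rescaling, $\sup_x\int_{B_1(x)}e_j\le\epsilon_1$. Define
$$a_*=\lim_{L\to\infty}\limsup_j\sup_x\|u_j\mathbf 1_{\{u_j>L\}}\|_{L^{q+1}(B_1(x))},$$
and define $b_*$ in the same way from $v_j$ and $L^{p+1}$.

Since $N\in L^{p+1}(\mathbb R^n\setminus B_1)$, on $B_1(x)$ we have
$$u_j\le CN*\big(v_j^p\mathbf 1_{\{v_j>L\}\cap B_2(x)}\big)+CN*|g_j-v_j^p|+C_L .$$
Hence $a_*\le Cb_*^p$, and similarly $b_*\le Ca_*^q$. As $pq>1$, this forces $a_*=b_*=0$ when $\epsilon_1$ is small. By Vitali's theorem, a subsequence converges in $L^{q+1}_{loc}\times L^{p+1}_{loc}$.

**Step 2. Concentration is impossible.** If the lemma fails, Step 1 gives $\delta_j\to0$ and points $x_j$ such that
$$\int_{B_{\delta_j}(x_j)}e_j=\sup_x\int_{B_{\delta_j}(x)}e_j=\epsilon_1 .$$
Rescale by $\delta_j$ around $x_j$. By Step 1, the rescaled functions converge locally strongly to a nonzero nonnegative solution of (1.3) in $L^{q+1}\times L^{p+1}$. The limit domain is $\mathbb R^n$, or a half-space with Neumann conditions, in which case we reflect evenly.

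The resulting entire solution is given by its Newtonian potentials. By Lemmas B.1 and 2.2 it is a bubble. So its two integrals over the limit domain both equal $S$, or both equal $S/2$.

Choose $R_j\to\infty$ so slowly that $R_j\delta_j\to0$ and the rescaled functions, restricted to $B_{R_j}$, converge strongly on $\mathbb R^n$. Let $\mathcal A_j$ be the union of the $m$ images of $B_{R_j\delta_j}(x_j)$ under $\mathbb Z_m$. These balls are disjoint, because $\overline\Omega$ does not meet $\{x'=0\}$.

Since $c_m<mS$, the limit domain must be a half-space. Therefore
$$\int_{\Omega\setminus\mathcal A_j}u_j^{q+1}\to c',\qquad\int_{\Omega\setminus\mathcal A_j}v_j^{p+1}\to c',\qquad c':=c_m-\frac{mS}2>0 .$$
The bound $G\le CN$ and the strong convergence in each ball give
$$\|G(v_j^p\mathbf 1_{\mathcal A_j})\|_{L^{q+1}(\Omega\setminus\mathcal A_j)}\to0 .$$
So (4.5) yields $(c')^{1/(q+1)}\le\|G\|(c')^{p/(p+1)}$, that is, $c'\ge\|G\|^{-n/2}$. This contradicts $c'<\epsilon_0$. ∎
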